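\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{\it Remark}

\renewcommand{\indent}{\hspace*{5mm}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{A short proof of the rate of convergence of the strong law of large numbers in game-theoretic probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyabe and Takemura determined the rate of convergence of the game-theoretic strong law of large numbers for the quadratic hedge and for weaker hedges. We prove both directions of their theorem directly from the rules of the game. For convergence, Skeptic multiplies his capital by a fixed factor whenever the partial sums move by $\epsilon$, at a finite total cost. No martingale convergence theorem, Borel--Cantelli lemma or expansion of the log capital is needed. For divergence, Reality makes her $j$-th nonzero move, of normalized size $j$, as soon as she can afford it.
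\end{abstract}

\noindent
{\it Keywords and phrases:} \
Cauchy criterion, compliance, general hedge, Kronecker's lemma, random series.

\section{Introduction}
\label{sec:intro}

In game-theoretic probability \cite{SV01}, a strong law of large numbers (SLLN) is proved by giving a strategy of Skeptic, and its sharpness by giving a strategy of Reality. Miyabe and Takemura \cite{MT12} did both for games in which a hedge $h$ is sold at prices $v_n$. Roughly speaking, they showed that Skeptic can enforce a normalization $b_n$ exactly when $\sum_n v_n/h(b_n)<\infty$. The purpose of this paper is to give a short and self-contained proof of this result.

The earlier proofs of the convergence part that we know rest on the game-theoretic martingale convergence theorem (Lemma 4.5 of \cite{SV01}), and hence on Doob's upcrossing argument. For the quadratic hedge that theorem is combined with two further lemmas of \cite{SV01}. For a general hedge, \cite{MT12} follows Kumon, Takemura and Takeuchi \cite{KTT07} through five lemmas. These show that large moves are rare and that the normalized moves are square summable, and then compare the series with the logarithms of two capital processes. We replace all of this, including the martingale convergence theorem, by one inequality which telescopes along every path.

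The divergence part is obtained in \cite{MT12} from a convergence theorem for signed capital processes, its application to a trinomial game, a conversion of Skeptic's strategies into Reality's, and two lemmas on real sequences. Vovk \cite{Vov13} later found a very short greedy strategy for the special case $h(x)=x^2$, $b_n=n$, with the weaker conclusion that the averages do not tend to zero. Miyabe and Takemura \cite{MT15} then gave an explicit strategy for a general hedge. It has several phases, the last with five cases, and it still needs both lemmas on sequences. We show that Vovk's rule gives the full result once the size of a move is multiplied by a counter. This half of our proof is an adaptation of his argument.

The ingredients of the other half also have a history. Expanding a square is the basis of Section 4.2 of \cite{SV01}, the scaling of the stakes is that of \cite{KTT07}, and discounting summable errors by a convergent product is familiar from Robbins and Siegmund \cite{RS71}. Stopping at successive moves of size $\epsilon$ is a standard device for variation and jump inequalities of martingales (\cite{Lep76}, \cite{PX88}; see \cite{NP24} for fluctuation bounds), and it is used for trading in continuous time in \cite{TKT09}. Our contribution is to combine them in a single bet which cannot cause bankruptcy and which treats small and large moves together.

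Section \ref{sec:game} describes the game and states the theorem, and Section \ref{sec:proof} contains the whole proof. Section \ref{sec:variants} treats hedges which are irregular near the origin, as well as the bounded game. Some comments are collected in Section \ref{sec:disc}.

\section{Unbounded forecasting and the rate of SLLN}
\label{sec:game}

\subsection{Definitions and assumptions}

We work in the protocol of Section 5 of \cite{MT12}. All moves are visible to all players.

\begin{quote}
{\sc Unbounded Forecasting with General Hedge} (UFGH)\\
\textbf{Parameter}: $h:\mathbb{R}\to\mathbb{R}$\\
\textbf{Players}: Forecaster, Skeptic, Reality\\
\textbf{Protocol}:\\
\indent $\cK_0=1$.\\
\indent FOR $n=1,2,\ldots$:\\
\indent\indent Forecaster chooses $m_n\in\mathbb{R}$ and $v_n>0$.\\
\indent\indent Skeptic chooses $M_n\in\mathbb{R}$ and $V_n\ge0$.\\
\indent\indent Reality chooses $x_n\in\mathbb{R}$.\\
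\indent\indent $\cK_n:=\cK_{n-1}+M_n(x_n-m_n)+V_n(h(x_n-m_n)-v_n)$.
\end{quote}

A {\it path} is a sequence $(m_n,v_n,x_n)_{n\ge1}$, and an {\it event} is a set of paths. Skeptic can {\it force} an event $E$ if he has a strategy whose capital is non-negative on every path and tends to infinity on every path outside $E$. Reality {\it strongly complies} with $E$ if she has a strategy such that, whenever Skeptic keeps his capital non-negative, the path lies in $E$ and $\cK_n\le1$ for all $n$.

The hedge is subject to the following conditions.
\begin{itemize}
\item[(A0)] $h(x)=h(|x|)\ge0$, $h(0)=0$, and $h$ is not identically zero.
\item[(A1)] $h(x)/x$ is non-decreasing for $x>0$.
\item[(A2)] $h(x)/x^2$ is non-increasing for $x>0$.
\end{itemize}
In \cite{MT12} the last two conditions are first stated for $x>c$, and then normalized to $c=0$ in Remark 5.3; the normalized form is also the one in \cite{MT15}. The case $c>0$ is settled in Section \ref{subsec:origin}.

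Comparing the values of the ratios in (A1) and (A2) at $b$ and at $b|z|$ gives
\begin{equation}
\label{eq:h}
\min(|z|,z^2)\,h(b)\le h(bz)\le\max(|z|,z^2)\,h(b),
\qquad b>0,\ z\in\mathbb{R}.
\end{equation}
This use of the conditions goes back to Chung \cite{Chu47}. It follows from \eqref{eq:h} that $h$ is a continuous increasing bijection of $[0,\infty)$, whose inverse we denote by $h^{-1}$.

\subsection{The theorem}

Let $g$ be a positive non-decreasing function on $(0,\infty)$, and put
\[
y_n=x_n-m_n,\quad Y_n=\sum_{k=1}^n y_k,\quad A_n=\sum_{k=1}^n v_k,\quad b_n=h^{-1}(g(A_n)).
\]
The sequence $b_n$ is positive and non-decreasing, and $b_n$ is known when Skeptic makes his $n$-th move.

\begin{theorem}[Miyabe and Takemura]
\label{th:main}
Assume (A0)--(A2) in UFGH.
\begin{itemize}
\item[(i)] Skeptic can force
\[
\sum_n\frac{v_n}{g(A_n)}<\infty\ \Rightarrow\ \sum_n\frac{y_n}{b_n}\text{ converges}.
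\]
\item[(ii)] Reality strongly complies with
\[
\sum_n\frac{v_n}{g(A_n)}=\infty\ \Rightarrow\
\sum_{k=1}^n\frac{y_k}{b_k}\text{ and }\frac{Y_n}{b_n}\text{ are both unbounded}.
\]
\end{itemize}
\end{theorem}

Part (i) is Theorem 5.1 of \cite{MT12}, and part (ii) contains Theorems 5.9 and 5.10. The choice $h(x)=x^2$ gives Theorems 4.4 and 4.12.

The rate of SLLN is read off as usual. If $A_n\to\infty$ and $\sum_n v_n/g(A_n)<\infty$, then $g(A_n)\to\infty$ and $b_n\uparrow\infty$. By Kronecker's lemma the convergence of $\sum_n y_n/b_n$ then implies $Y_n/b_n\to0$.

\section{Proof of the theorem}
\label{sec:proof}

We normalize the move, the hedge and its price as
\[
z_n=\frac{y_n}{b_n},\qquad H_n=\frac{h(y_n)}{h(b_n)},\qquad
a_n=\frac{v_n}{h(b_n)}.
\]
Thus $a_n=v_n/g(A_n)$, and $H_n\ge\min(|z_n|,z_n^2)$ by \eqref{eq:h}.

\subsection{Skeptic's strategy for convergence}
\label{subsec:conv}

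The idea is as follows. Skeptic keeps a running sum $s$ of the $z_n$ and puts all his capital into a ticket imitating $1+s^2$. When $|s|$ reaches $\epsilon$, the ticket has risen from $1$ to at least $1+\epsilon^2$, and he starts again from $s=0$. A divergent series lets him do this infinitely often for some $\epsilon$.

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Fix $0<\epsilon\le1/3$. Let $s_0=0$. If $|s_{n-1}+z_n|<\epsilon$, let $s_n=s_{n-1}+z_n$. Otherwise let $s_n=0$ and call round $n$ a {\it reset}. In round $n$, writing $s=s_{n-1}$ and $p=1+s^2+a_n$, Skeptic plays
\[
M_n=\frac{2s\,\cK_{n-1}}{p\,b_n},\qquad V_n=\frac{\cK_{n-1}}{p\,h(b_n)},
\]
so that
\begin{equation}
\label{eq:capital}
\cK_n=\cK_{n-1}\,\frac{1+s^2+2sz_n+H_n}{1+s^2+a_n}.
\end{equation}
We have
\begin{equation}
\label{eq:key}
s^2+2sz_n+H_n\ge\min\bigl((s+z_n)^2,\epsilon^2\bigr).
\end{equation}
Indeed, if $|z_n|\le1$, then $H_n\ge z_n^2$. If $|z_n|>1$, then $H_n\ge|z_n|$, and since $|s|\le1/3$ the left-hand side is at least $|z_n|/3>\epsilon^2$.

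By \eqref{eq:key} the numerator in \eqref{eq:capital} is at least $1+s_n^2$, and at a reset it is at least $(1+\epsilon^2)(1+s_n^2)$. The denominator is at most $(1+s_{n-1}^2)e^{a_n}$. Hence the capital stays positive, and by telescoping
\begin{equation}
\label{eq:growth}
\cK_n\ge(1+\epsilon^2)^{N_n}\,e^{-(a_1+\dots+a_n)},
\end{equation}
where $N_n$ is the number of resets in the first $n$ rounds.

Now let Skeptic play the average of these strategies, with weight $2^{-j}$ for $\epsilon=3^{-j}$, $j\ge1$. The average exists, because \eqref{eq:capital} gives $\cK_n\le\cK_{n-1}(1+|z_n|+H_n)$, so that in any given round the moves are bounded uniformly in $\epsilon$. Its capital is the same average of the capitals, and is positive.

Suppose that $\sum_n a_n<\infty$ and that this capital does not tend to infinity. By \eqref{eq:growth}, each $\epsilon=3^{-j}$ has only finitely many resets. Once they have ended, the partial sums of $\sum_n z_n$ stay within $\epsilon$ of a fixed number. Therefore the partial sums form a Cauchy sequence.
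\end{proof}

\subsection{Reality's strategy for divergence}
\label{subsec:div}

In our notation, the rule of Vovk \cite{Vov13} is to play $y_n=\pm b_n$ when this keeps the capital at most $1$, and $y_n=0$ otherwise. Moves of this size need not prevent $Y_n/b_n$ from converging, as $y_n=b_n=2^n$ shows. We therefore enlarge the move each time one has been made.

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Let $L_n=1+\#\{k<n: y_k\ne0\}$. If
\begin{equation}
\label{eq:jump}
\cK_{n-1}+V_n\,h(L_nb_n)\le1,
\end{equation}
Reality {\it jumps}: she plays $y_n=\pm L_nb_n$, with a sign such that $M_ny_n\le0$. Otherwise she plays $y_n=0$. In the first case $\cK_n\le1$ by \eqref{eq:jump}, and in the second $\cK_n=\cK_{n-1}-V_nv_n\le\cK_{n-1}$. Thus $\cK_n\le1$ for all $n$.

Let $\sum_n a_n=\infty$, and suppose that there is no jump from round $N$ on. Put $L=L_N$. By \eqref{eq:h} and the failure of \eqref{eq:jump},
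\[
L^2\,V_n\,h(b_n)\ge V_n\,h(Lb_n)>1-\cK_{n-1}\ge0,\qquad n\ge N.
\]
In particular $V_N>0$, so $\delta=1-\cK_N>0$. In each round $n>N$ we have $1-\cK_{n-1}\ge\delta$, and Skeptic loses $V_nv_n\ge\delta a_n/L^2$. His capital then becomes negative, which is excluded.

Hence there are infinitely many jumps. At the $j$-th one $|z_n|=j$, so $z_n$ is unbounded. Then the partial sums of $\sum_n z_n$ are unbounded, and so is $Y_n/b_n$, because $|z_n|\le|Y_n|/b_n+|Y_{n-1}|/b_{n-1}$ for $n\ge2$.
\end{proof}

\begin{remark}
{\rm The strategy in Section 4.2 of \cite{MT15} also makes $Y_n/b_n$ converge when $\sum_n a_n<\infty$. To obtain this, let Reality jump only if $a_1+\dots+a_n\ge L_n$ holds in addition to \eqref{eq:jump}. If $\sum_n a_n<\infty$, there are then finitely many jumps, so $Y_n$ is eventually constant and $Y_n/b_n$ converges. If $\sum_n a_n=\infty$, the proof above applies with $N$ so large that $a_1+\dots+a_N\ge L$.}
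\end{remark}

\section{Some variants of the game}
\label{sec:variants}

\subsection{Behavior of the hedge near the origin}
\label{subsec:origin}

Suppose that (A1) and (A2) are required only for $x>c$. Then part (i) can be false, for example for $h(x)=\min(x^2,x^4)$, so the normalization in Remark 5.3 of \cite{MT12} carries an assumption. The next proposition identifies it and shows that our proof applies whenever the statement is true. We keep the requirement that $h$ is an increasing bijection of $[0,\infty)$, which gives a meaning to $h^{-1}$.

\begin{proposition}
Let $h$ be even and an increasing bijection of $[0,\infty)$, and let (A1) and (A2) hold for $x>c$. Then part (ii) of Theorem \ref{th:main} holds. Part (i) holds if and only if $\liminf_{x\to0}h(x)/x^2>0$.
\end{proposition}

\begin{proof}
Enlarge $c$ so that the conditions hold for $x\ge c$. Let $h_0(x)=h(c)x^2/c^2$ for $|x|\le c$ and $h_0(x)=h(x)$ otherwise. Then $h_0$ satisfies (A0)--(A2), and hence \eqref{eq:h}. On $[b_1,\infty)$ we have $1/B\le h/h_0\le B$ for some constant $B$. Thus $h(Lb_n)\le B^2L^2h(b_n)$ for $L\ge1$, and the proof of (ii) works with $B^2L^2$ in place of $L^2$.

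If the lower limit is positive, then $h\ge\kappa h_0$ everywhere for some $\kappa>0$. Replace $h(b_n)$ by $\kappa h_0(b_n)$ in the definitions of $H_n$, $a_n$ and $V_n$. We still have $H_n\ge\min(|z_n|,z_n^2)$, and the convergence of $\sum_n a_n$ is not affected. So the proof of (i) works.

If the lower limit is zero, choose $u_j\in(0,1]$ with $h(u_j)\le2^{-j}u_j^2$, $j\ge1$. Let the sequence $t_n$ list each $u_j$ exactly $\lceil u_j^{-2}\rceil$ times, so that $\sum_n t_n^2=\infty$ and $\sum_n h(t_n)\le2$. Take $m_n=0$ and $v_n=h(t_n)$. Then $\sum_n v_n/g(A_n)<\infty$ and $b_n$ is bounded. Take $x_n=\pm t_n$ with independent fair signs. The capital of a strategy forcing the event in (i) would be a non-negative martingale, and hence almost surely bounded. On the other hand, a series with independent fair signs diverges almost surely if the squares of its terms are not summable (Chapter 12 of \cite{Wil91}). This applies to $\sum_n x_n/b_n$, so there is no such strategy.
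\end{proof}

\subsection{The bounded game}

In the bounded game of Section 3 of \cite{MT12}, the hedge is $h(x)=x^2$, the moves satisfy $|m_n|,|x_n|\le C$ and $0\le v_n\le C^2-m_n^2$, and $V_n$ may be negative. Theorem 3.1 of that paper can also be proved without a martingale convergence theorem. For the second implication we use the classical stopping argument (cf.\ Section 12.2 of \cite{Wil91}).

\begin{proposition}
In the bounded game Skeptic can force
\[
\sum_n v_n<\infty\iff Y_n\text{ converges}.
\]
\end{proposition}

\begin{proof}
The strategy of Section \ref{subsec:conv} with $b_n=1$ forces ($\Rightarrow$); that argument allows $v_n=0$. For ($\Leftarrow$), fix an integer $R\ge1$ and put $D=R+2C$. Play $M_n=-2Y_{n-1}/D^2$ and $V_n=-1/D^2$, and stop betting after the first round with $|Y_n|>R$. Up to and including that round $|Y_n|\le D$, so
\[
\cK_n=1+(A_n-Y_n^2)/D^2\ge A_n/D^2.
\]
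These moves are bounded uniformly in $R$, so we can average the strategies with weights $2^{-R}$. The resulting capital is non-negative, and tends to infinity if $Y_n$ is bounded and $A_n\to\infty$. Giving half of the initial capital to each implication completes the proof.
\end{proof}

\section{Discussion}
\label{sec:disc}

In \cite{KTT07} and \cite{MT12}, moves with $|z_n|>1$ have to be excluded by a separate strategy before the logarithm of the capital can be compared with the series. In \eqref{eq:key} such a move is simply one more occasion for a gain. Moreover \eqref{eq:growth} bounds the number of resets by the capital itself, so we never need to know that a capital process converges. These two points account for the brevity of the proof.

The form $b_n=h^{-1}(g(A_n))$ plays no role in Section \ref{sec:proof}. With $h(b_n)$ in place of $g(A_n)$, Forecaster may announce any $b_n>0$ together with $v_n$, and monotonicity is needed only for the statements on $Y_n/b_n$. Section \ref{subsec:conv} also makes no use of the order of the real line for Reality's moves. When $M_ny_n$ and $sz_n$ are read as inner products and $h$ is applied to the norm, it proves part (i) for moves in a real Hilbert space.

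\end{document}
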